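\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Obstructions to Untangling Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the graphs that have a map to a compact surface which is not homotopic to an embedding, while all its proper restrictions are. Up to homeomorphism, there are exactly $39$ such graphs for orientable surfaces, and exactly $47$ for arbitrary surfaces. Dubois proved that, in the orientable case, they have at most $72$ vertices of degree other than two; the list shows that the true maximum is $8$. We first describe the obstructions that are also minimal under edge contraction, through a reduction to ordinary planarity in a disk. We then find all the ways of splitting their vertices.
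\end{abstract}

\section{Introduction}\label{sec:intro}

A map $f$ from a finite graph $G$ to a surface $S$ \emph{can be untangled} if it is homotopic to an embedding, called an \emph{untangling}. Otherwise it is \emph{tangled}. A tangled map is \emph{minimal} if its restriction to every proper subgraph can be untangled. This paper lists the graphs that carry a minimal map. Surfaces are compact and connected, and may have boundary. A \emph{lollipop} is an edge leading to a new vertex with a loop, and a \emph{pendant} is a loop or a lollipop.

\begin{theorem}\label{thm:main}
If $f:G\to S$ is minimal, then $G$ is homeomorphic to one of the $47$ graphs of Table~\ref{tab:list}, and to one of the first $39$ if $S$ is orientable. Conversely, each of these $39$ graphs has a minimal map to every orientable surface of genus at least two, and each of the $47$ has one to every non-orientable surface of genus at least five.
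\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c p{0.76\textwidth} c}
\hline
Row & Graphs & Count\\
\hline
1 & The circle, the figure eight, the dumbbell, and the theta. & 4\\
2 & The disjoint unions of two graphs of row 1, except circle plus theta. & 9\\
3 & Two lollipops and a third pendant at a common vertex. & 2\\
4 & A cycle of length $3+k$, for $k\in\{0,1,2\}$, with $k$ disjoint edges doubled and a loop at each remaining vertex. & 3\\
5 & $K_5$ and $K_{3,3}$; either one with an edge contracted; $K_{3,3}$ with two non-adjacent vertices identified. & 5\\
6 & $K_5$ or $K_{3,3}$ minus an edge, with a pendant at each end of that edge. & 6\\
7 & $K_{2,3}$, with vertices $p_1,p_2,p_3$ of degree two, modified in one of three ways: a pendant at each $p_i$; a pendant at $p_3$, with $p_1,p_2$ joined by an edge or identified; $p_1,p_2$ identified, with $p_3$ joined to them by an edge or identified with them. & 10\\
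\hline
8 & Two loops and a third pendant at a common vertex; a digon with a pendant at each vertex; a theta with a pendant at the midpoint of an edge; four parallel edges. & 8\\
\hline
\end{tabular}
\caption{The graphs of minimal maps. Row 8 occurs only on non-orientable surfaces.}
\label{tab:list}
\end{table}

Dubois~\cite{Dubois} proved that, if $S$ is orientable, the graph of a minimal map has at most $72$ \emph{topological} vertices, that is, vertices of degree other than two. That paper leaves three problems open: the non-orientable case, the best constant, and the determination of the graphs. Theorem~\ref{thm:main} solves all three. In particular, on any surface, a tangled map has a tangled restriction with at most $8$ topological vertices and cycle rank at most $7$, and neither bound can be lowered. We do not determine which part of the table occurs on each surface of small genus.

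\subsection{Related works}

On the sphere, the answer is $K_5$ and $K_{3,3}$, by Kuratowski~\cite{Kuratowski}, and Wagner~\cite{Wagner} gave the version for minors. A map to the projective plane amounts to a signed graph, and Zaslavsky~\cite{Zaslavsky} found the eight minimal ones. We use these results for those two surfaces and the disk. Several of our obstructions are periodic forms of Halin's obstructions to drawing an infinite graph in the plane without accumulation points~\cite{Halin}.

Colin de Verdi\`ere, Despr\'e, and Dubois~\cite{CDD} gave a polynomial-time untangling algorithm for orientable surfaces. The idea of contracting a spanning forest and working near the resulting loops is theirs. We take gadgets and skeletons from Dubois~\cite{Dubois}. Our trunks play the role of the rigid trees of that paper, but are found by pruning, without depth-first search. Our other main tools are Epstein's theorems on curves~\cite{Epstein} and the obstructions to planarity in a disk~\cite{RS,Mohar}.

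\subsection{Overview}

Let $\Gamma=\pi_1(S,o)$. Moving all vertices to $o$ labels each oriented edge by an element of $\Gamma$. \emph{Switching} at a vertex multiplies the labels of the edges leaving it on the left by some element, and those entering it on the right by the inverse. Homotopy classes of maps are labelings up to switching. We write $u\to av$ for an edge from $u$ to $v$ with label $a$. Its \emph{half} at $u$ has label $a$, and the \emph{mate} of this half, at $v$, has label $a^{-1}$. The edge is \emph{trivial} if $a=1$. The lift $\tilde G$ of $G$ to the universal cover has vertices $gv$, for $g\in\Gamma$, and $u\to av$ lifts to edges from $gu$ to $gav$.

To \emph{contract} an edge that is not a loop, we make it trivial by switching and shrink it to a point. Deletions and contractions produce the \emph{minors} of $f$. If $f$ can be untangled, so can its minors. A tangled map with no tangled proper minor is \emph{irreducible}. A \emph{bouquet} is a graph with one vertex. It is \emph{sparse} if its labels are non-trivial and distinct up to inversion.

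\begin{definition}
The \emph{patterns} are the following labeled graphs. Edges are trivial unless stated otherwise, and $a,b,c,s\ne1$. A graph with vertices named $p,ap,\dots$ is meant as a subgraph of $\tilde G$, and $G$ is its projection.
\begin{itemize}\itemsep0pt
\item[(K)] $K_5$ or $K_{3,3}$.
\item[(E)] $K_5$ or $K_{3,3}$ minus an edge $pq$, with non-trivial loops at $p$ and $q$.
\item[(I)] $K_5$ or $K_{3,3}$ minus an edge, the ends of which are $p$ and $ap$.
\item[(J)] $K_{3,3}$, two non-adjacent vertices of which are $p$ and $ap$.
\item[(T$_1$)] Two vertices $u,v$, each joined to $p,ap,bp$, where $a\ne b$.
\item[(T$_2$)] Two vertices $u,v$, each joined to $p,ap,q$, with a non-trivial loop at $q$.
\item[(T$_3$)] Two vertices $u,v$, each joined to $p,q,r$, with non-trivial loops at $p,q,r$.
\item[(Y)] A claw $K_{1,3}$ with a loop $a$ at each leaf.
\item[($\Delta$)] A triangle whose labels are powers of $a$, with a loop $a$ at each vertex.
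\item[(P)] A path on three vertices, with loops $a,c,a$ in this order, where $c\ne a^{\pm1}$.
\item[(M)] Two edges $z\to p$ and $z\to sp$, a loop $s^2$ at $p$, and a loop $c\ne s^{\pm1}$ at $z$.
\item[(B)] A bouquet $s^2,a,b$, such that $s,a,b$ is a sparse bouquet with an untangling in which the halves of $s$ separate the two halves of $a$ from the two halves of $b$.
\end{itemize}
\end{definition}

The core of the paper is the following analogue of Wagner's theorem.

\begin{theorem}\label{thm:minors}
Let $S$ be any surface other than the projective plane. Every pattern is tangled. Every irreducible map is a pattern, or consists of one or two bouquets with at most two loops each.
\end{theorem}

\begin{lemma}[Appendices~\ref{app:bouquets} and~\ref{app:components}]\label{lem:easy}
An irreducible bouquet has at most two loops or is \textup{(B)}. A disconnected minimal map has its graph in row 2, and consists of two bouquets if it is irreducible.
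\end{lemma}

Now let $G$ be connected, with a spanning tree $T$ whose contraction can be untangled. Make $T$ trivial. The non-trivial labels of halves are the \emph{directions}. They are the halves of a sparse bouquet, so an untangling of that bouquet arranges the set $C$ of directions in a cyclic order. This order is unique up to reversal (Lemma~\ref{lem:bouquet}).

\begin{definition}
The \emph{gadget} of $T$ is the graph on $V(G)\cup C$ formed by the trivial edges of $G$ and, for each half at $v$ with label $a\ne1$, an edge from $v$ to $a$. We then say that $v$ \emph{sees} $a$. A graph with a cyclically ordered set $C$ of vertices is \emph{flat} if it can be drawn without crossings in a disk, with $C$ on the boundary in this order.
\end{definition}

Flatness is necessary for untangling. It is not sufficient, as it ignores the order in which parallel edges travel around the surface. Our key step is that, with one exception, this difficulty disappears for a suitable tree.

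\begin{proposition}[Section~\ref{sec:trunks}]\label{prop:nonflat}
Let $f$ be irreducible, with $G$ connected and not a bouquet. Then some gadget of $f$ is not flat, or $f$ is $(\Delta)$.
\end{proposition}

\begin{proposition}[Section~\ref{sec:patterns}]\label{prop:patterns}
Let $f$ be irreducible, with $G$ connected and not a bouquet. If some gadget of $f$ is not flat, then $f$ is a pattern.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
If $\Gamma$ is trivial, this is Wagner's theorem. Otherwise, patterns are tangled by Lemma~\ref{lem:tangled}, and the rest follows from Lemma~\ref{lem:easy} and Propositions~\ref{prop:nonflat} and~\ref{prop:patterns}.
\end{proof}

It remains to undo the contractions.

\begin{proposition}[Section~\ref{sec:splits}]\label{prop:splits}
Let $S$ be any surface other than the projective plane. If a minimal map contracts to an irreducible pattern, then its graph is in rows 3--8, and in rows 3--7 if $S$ is orientable.
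\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the sphere and the disk, apply Kuratowski's theorem. On the projective plane, Zaslavsky's eight minimal maps~\cite{Zaslavsky} are two disjoint non-trivial loops, the five patterns (K), (I), (J), and $K_5$ and $K_{3,3}$ with one non-trivial edge. Their graphs are in rows 2 and 5.

Let $S$ be another surface and $f$ be minimal. By Lemma~\ref{lem:easy}, we may assume that $G$ is connected. It has no vertex of degree at most one. A tangled contraction of a minimal map is minimal, since its proper restrictions are minors of proper restrictions of that map. So $f$ contracts to an irreducible map of the same cycle rank. By Theorem~\ref{thm:minors}, either this rank is at most two and $G$ is in row 1, or Proposition~\ref{prop:splits} applies. Section~\ref{sec:examples} proves the converse.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

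We refer to~\cite{MT,FM} for graphs and surfaces. From now on, $S$ is not the sphere, the disk, or the projective plane. So $\Gamma$ is torsion-free, and even has a total order invariant under left multiplication~\cite{BRW}. The universal cover of the interior of $S$ is a plane, in which $o$ also denotes a fixed lift of the basepoint.

An ambient isotopy can bring any one vertex of an untangling to $o$, so that the closed walks at that vertex represent their labels. These labels form the \emph{group} of the component. A map into a $\pi_1$-injective subsurface $F$ can be untangled in $S$ if and only if it can be in $F$. Indeed, untanglings lift to the cover with group $\pi_1(F)$, whose interior is $F$ with collars attached.

\begin{lemma}[{Epstein~\cite[Theorems 2.1, 4.1, and 4.2]{Epstein}}]\label{lem:epstein}
Homotopic non-contractible simple loops at $o$ are ambient isotopic. If they do not bound M\"obius bands, the isotopy can fix $o$, and their class is not a proper power.
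\end{lemma}

Hence, if a simple loop has class $s^k$, with $s\ne1$ and $k\ge2$, then $k=2$, $s$ is one-sided, and the loop bounds a M\"obius band whose core is freely homotopic to $s$. We call this class a \emph{square}, and $s$ a \emph{root}. Off the Klein bottle, the root is unique, and $\langle s\rangle$ is the normalizer of $\langle s^2\rangle$. The Klein bottle has one square up to inversion, and both its sides are M\"obius bands.

This gives three tangled maps, the \emph{small obstructions}: a cycle with label $a^k$, where $a\neq1$ and $k\ge3$; a cycle with label $a^2$, where $a\neq1$ is two-sided; and, by intersection numbers modulo two, two disjoint cycles with the same one-sided label $a$. Whatever $a\ne1$ is, a graph containing both a cycle $a^2$ and two disjoint cycles $a$ contains a small obstruction. If $f$ is irreducible, connected, and not a bouquet, then no minor of $f$ contains one.

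The lifts of a simple loop of class $a\ne1$ are disjoint \emph{$a$-lines}, which cut the plane into \emph{regions}. The line through $go$ visits the points $ga^no$, one \emph{step} at a time.

\begin{lemma}[Appendix~\ref{app:bouquets}]\label{lem:bouquet}
Let $B$ be a sparse bouquet with at least one loop.
\begin{itemize}\itemsep0pt
\item[(a)] Assume that $B$ can be untangled. Its untanglings are ambient isotopic. If its group is cyclic, its loops are $s$, or $s$ and $s^2$, up to inversion. Whenever $s$ and $s^2$ are loops, the halves $s^{-2},s^{-1},s,s^2$ are consecutive.
\item[(b)] On the Klein bottle, an untangling of $B$ has at most two one-sided loops, and their halves do not alternate.
\item[(c)] Assume that every set of at most two loops of $B$ can be untangled. If $B$ is tangled, then $S$ is not the Klein bottle, and $B$ has loops $s^2,a,b$ with $ao$ and $bo$ on opposite sides of the $s$-line through $o$. Off the Klein bottle, any three such loops form \textup{(B)}.
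\item[(d)] If $B$ has loops $s,s^2,c$ and can be untangled, then the bouquet $s^2,cs$ is tangled.
\end{itemize}
\end{lemma}

Consider two loops of an untangled bouquet with the same label $a\ne1$. Their lifts from $o$ to $ao$ bound a disk, their \emph{bigon}. No lift of $o$ lies inside it, because the $a$-line through that lift could not leave it in both directions. So the loops drawn in the bigon are trivial or parallel to the given two.

\begin{lemma}\label{lem:gadget}
Fix a gadget of $f$. Then $f$ can be untangled if and only if the gadget has a flat drawing in which, for each direction $a$, the halves at $a$ can be joined to their mates without crossings in a band following the loop $a$. In that case, $f$ has an untangling near any untangling of the sparse bouquet.
\end{lemma}

\begin{proof}
Such a drawing, placed in a disk around the vertex of the bouquet, gives an untangling. Conversely, contract the tree in an untangling. Trivial loops bound disks containing only trivial loops, so we can shrink them. We can then squeeze the bigons into bands. By Lemma~\ref{lem:bouquet}(a), these bands are attached in the cyclic order of $C$.
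\end{proof}

Let $K$ be a graph with a cyclically ordered set $C$ of vertices. A \emph{cross} is a pair of disjoint paths, with no inner vertex in $C$, whose ends alternate in $C$. A \emph{tripod} consists of three internally disjoint paths between two vertices $u,v$, and three disjoint \emph{legs}, possibly of length zero, from an inner vertex of each path to $C$. The legs meet the paths only where they start, and the tripod meets $C$ only where they end. A \emph{piece} is a non-empty set $X$ of vertices outside $C$ with at most two neighbors, these being joined to $C$ by disjoint, possibly trivial, paths. It is \emph{bad} if the edges meeting $X$, with an added edge between the neighbors if there are two, form a non-planar graph.

\begin{lemma}\label{lem:disk}
$K$ is flat if and only if it has no cross, no tripod, and no bad piece.
\end{lemma}

\begin{proof}
Each of the three prevents flatness. If every non-empty set of vertices outside $C$ has at least three neighbors, the converse is due to Robertson and Seymour~\cite[Section~2]{RS}; see also~\cite[Theorem~3.1]{Mohar}. Otherwise, take such a set $X$ with the fewest neighbors. It is a piece by Menger's theorem, and each of its components is adjacent to all its neighbors. If it is not bad, delete it and join its neighbors if there are two. This does not affect flatness, and an obstruction in the new graph gives one in $K$. We conclude by induction.
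\end{proof}

\begin{lemma}\label{lem:tangled}
Every pattern is tangled.
\end{lemma}

\begin{proof}
Suppose that there is an untangling, and lift it to the plane. For (K) and (J), the lift is not planar. For (E) and (I), consider the lift of the Kuratowski graph minus an edge. Each end of the missing edge starts a ray of $\tilde G$ avoiding the rest of this subgraph. So both ends are on its outer face, which is impossible. This \emph{ray argument} also applies to the three vertices of degree two of $K_{2,3}$ in (T$_2$) and (T$_3$). In (T$_1$), one lift of $p$ would lie inside the bigon through the other two.

For (Y) and ($\Delta$), a one-sided $a$ gives a small obstruction. Otherwise, lift to the annulus with group $\langle a\rangle$, where the middle loop separates the other two. For (P) and (M), use Lemma~\ref{lem:gadget}. The gadget of (P) has a tripod ending at $a,a^{-1},c$. That of (M) has a cross, from $s^{-1}$ to $s^2$ through $p$, and from $s$ to $c^{\pm1}\ne s^2$ through $z$.

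For (B), off the Klein bottle, we could add the core $s$ of the M\"obius band, with consecutive halves, contrary to Lemma~\ref{lem:bouquet}(a). On the Klein bottle, $s,a,b$ would all be one-sided, contrary to Lemma~\ref{lem:bouquet}(b).
\end{proof}

\section{Irreducible maps have non-flat gadgets}\label{sec:trunks}

Here we prove Proposition~\ref{prop:nonflat}. Let $f$ be irreducible, with $G$ connected and not a bouquet, and assume that all its gadgets are flat.

\subsection{Trunks}

Let $R$ be a subtree of $G$. Make it trivial and view it as a subgraph of $\tilde G$. Let $\Gamma R$ be the union of its translates. A \emph{bridge} is an edge outside $\Gamma R$ with both ends in $\Gamma R$, or a component of $\tilde G-\Gamma R$ with its edges to $\Gamma R$. We call $R$ a \emph{trunk} if every bridge is finite and meets at most two translates of $R$. Spanning trees are trunks. A vertex $r$ of a trunk \emph{sees} $a\ne1$ if some bridge contains $r$ and meets $aR$.

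\begin{lemma}\label{lem:leaves}
In an inclusion-minimal trunk with an edge, every leaf sees at least two elements.
\end{lemma}

\begin{proof}
Suppose that a leaf $q$ sees nothing except possibly $a$. No bridge at $q$ contains another lift of $q$. That lift would be $aq$, and translating by $a^{-1}$ would show that $q$ sees $a^{-1}\ne a$. So the bridges at $q$, with the edge of $R$ at $q$, form a finite bridge for $R-q$, which meets only $R-q$ and possibly $a(R-q)$. Its translates are the only new bridges. Thus $R-q$ is a trunk.
\end{proof}

Fix a minimal trunk $R$, and let $C$ be the set of elements that it sees. For $a\in C$, let $F_a$ be the union of the bridges meeting $R$ and $aR$, so that $F_{a^{-1}}=a^{-1}F_a$. The \emph{skeleton} consists of $R$, the bridges meeting only $R$, and an edge $ra$ whenever $r$ sees $a$.

Choose one element $b$ in each pair of inverse elements of $C$. The tree $R$, the bridges meeting only $R$, and the chosen graphs $F_b-bR$ form a connected graph. As $\Gamma$ is torsion-free, it contains exactly one lift of each vertex of $G$. Its spanning trees give a gadget with directions $C$, which contains $F_b/bR$ for each chosen $b$. Contracting the inner vertices of $F_b$ into $b$ turns this gadget into the skeleton, up to parallel edges. So the skeleton is flat.

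\begin{lemma}\label{lem:orders}
All flat drawings of the skeleton order the neighbors of each direction in the same way, up to one global reflection. Parallel edges at a direction, if kept, are consecutive.
\end{lemma}

\begin{proof}
Let $X,X'$ be the components of $R$ minus an edge, and $a\in C$. By Lemma~\ref{lem:leaves}, each sees a direction other than $a$. So, at $a$, the edges from $X$ all precede or all follow those from $X'$. If $|C|>2$, the two other directions can be chosen distinct, and the cyclic order of $C$ decides which case occurs. If $|C|=2$, every leaf sees both directions and comes first or last at each. So $R$ is a path, and both orders follow it across the disk.
\end{proof}

\subsection{Twisted pairs}

Fix a flat drawing of the skeleton. The band of $a$, with thin neighborhoods of the edges at $a$ and $a^{-1}$, is a disk. Its boundary cyclically orders the vertices of $F_a$ in $R\cup aR$, those in $R$ being consecutive. A \emph{twisted pair} is a cross of $F_a$ for this order whose two paths both join $R$ to $aR$.

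\begin{lemma}\label{lem:twisted}
Some $F_a$ has a twisted pair, and no $F_a$ has any other cross.
\end{lemma}

\begin{proof}
In a flat gadget containing $F_a/aR$, the direction $a$ and the inner vertices of $F_a$ form a connected graph. A disk around it is left by the edges to $R$ in the order of Lemma~\ref{lem:orders}. So $F_a/aR$ is flat, and by symmetry so is $F_a/R$. Hence every obstruction of Lemma~\ref{lem:disk} in $F_a$ uses two vertices of $R$ and two of $aR$, and is a twisted pair. If every $F_a$ were flat, drawing these graphs in their disks would untangle $f$.
\end{proof}

\begin{lemma}\label{lem:three}
Every spanning tree $T$ of $G$ is a path $xzy$ on three vertices. When $T$ is made trivial, there is $a\ne1$ such that one of the following holds:
\begin{itemize}\itemsep0pt
\item[(i)] there are edges $x\to ay$ and $z\to az$;
\item[(ii)] there are edges $x\to az$ and $z\to ay$, and there is no loop at $z$.
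\end{itemize}
\end{lemma}

\begin{proof}
Take a minimal trunk $R\subseteq T$ and a twisted pair $P,Q$, with ends $r_1,r_2$ and $as_1,as_2$. No edge of $R$ separates both $r_1$ from $r_2$ and $s_1$ from $s_2$. Otherwise, contract the rest of $R$. Both remaining vertices see $a$ and $a^{-1}$. As the pair is twisted, $P\cup Q$ becomes a cycle $a^2$ if $a$ is two-sided, and two disjoint cycles $a$ if $a$ is one-sided. This is a small obstruction.

So an edge between $r_1$ and $r_2$ cuts off a subtree $X$ containing neither $s_j$, and an edge between $s_1$ and $s_2$ cuts off a subtree $Y$ containing neither $r_i$. These subtrees are disjoint. The rest $Z$ of $R$ contains one $r_i$ and one $s_j$. By Lemma~\ref{lem:leaves}, $X$ sees some $b\ne a$, and $Y$ sees some $c\ne a^{-1}$. Choose paths through bridges that witness this.

In $G$, these paths are internally disjoint from $P$ and $Q$. By symmetry, it suffices to check the case $b=a^{-1}$, where the first path lifts to a path $W$ of $F_a$ from $aX$ to $R$. By the proof of Lemma~\ref{lem:orders}, the vertices of $F_a$ in $aX$, $aZ$, $aY$ appear in this order. Suppose that $W$ first meets $P\cup Q$ at an inner vertex. If that vertex is on the path ending in $aZ$, rerouting along $W$ gives a twisted pair excluded by the first paragraph. If it is on the path ending in $aY$, we get a cross with three ends in $aR$, contrary to Lemma~\ref{lem:twisted}.

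Contract $X,Z,Y$ to vertices $x,z,y$, and $P,Q$ to edges. Reduce the two witnessing paths to at most two edges that give a half $b$ at $x$ and a half $c$ at $y$. This is possible even if they meet. In that case, either $c=b$, and we let them share a final segment and contract it, or $c=b^{-1}$, and their union contains a path from $X$ to $bY$. Delete everything else.

In this minor, both leaves of $xzy$ see two directions, so the proof of Lemma~\ref{lem:orders} applies to its gadget. The edges $P$ and $Q$ are therefore twisted in every flat drawing. By Lemma~\ref{lem:gadget}, the minor is tangled, so it is $f$. Thus $R=T$, and $P,Q$ are as in (i) or (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonflat}]
Suppose that (ii) holds for some tree. Fix a left-invariant order on $\Gamma$. Form a new tree from the edge from $x$ to $z$ with least label and the edge from $y$ to $z$ with least label. After switching at $x$ and $y$, all labels from $x$ to $z$ are at least $1$, and all labels from $z$ to $y$ are at most $1$. So (ii) fails for the new tree. So does (i), as $z$ has no loop.

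Hence (i) holds for every spanning tree, and $G$ has a triangle. Applying (i) to the three trees in this triangle gives a loop homotopic to it at each vertex. This is ($\Delta$).
\end{proof}

\section{Non-flat gadgets yield patterns}\label{sec:patterns}

Here we prove Proposition~\ref{prop:patterns}. Let $K$ be a non-flat gadget, and $H$ the connected spanning subgraph of $G$ formed by the trivial edges. By irreducibility and Lemma~\ref{lem:gadget},
\begin{equation}\label{eq:min}
\text{contracting any edge of $H$ makes $K$ flat.}\tag{$*$}
\end{equation}
Assume for a contradiction that $f$ is not a pattern. Then no minor of $f$ is a pattern or a small obstruction. In particular, $H$ is planar, so $C$ is not empty. Moreover, $K$ has no cross:

\begin{lemma}[Appendix~\ref{app:cross}]\label{lem:cross}
Let $f$ be irreducible, with $G$ connected and not a bouquet. If a gadget of $f$ has a cross, then $f$ is \textup{(M)}.
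\end{lemma}

\subsection{Two reductions}

\begin{lemma}\label{lem:pieces}
Every non-empty proper subset of $V(G)$ has at least three neighbors in $K$.
\end{lemma}

\begin{proof}
Take a counterexample $X$ with the fewest neighbors. As in Lemma~\ref{lem:disk}, it is a piece. As $H$ is connected, some neighbor $p$ is in $V(G)$. The piece is bad, since otherwise contracting it into $p$ would violate~\eqref{eq:min}. As $H$ is planar, it has a second neighbor. Any further vertex of $G$ could be contracted away while keeping the two disjoint paths to $C$, so there is none. Let $J$ be a Kuratowski subgraph showing that $X$ is bad.

Suppose that the second neighbor is a vertex $q$ of $G$. Then $J$ uses the added edge $pq$. Both $p$ and $q$ see directions, and $X$ does not. So either both have non-trivial loops, or a non-trivial edge joins them. This gives (E) or (I) as a minor.

Suppose that it is a direction $a$. Then $X$ does not see $a^{-1}$, so the mates of its non-trivial halves are at $p$. In $\tilde G$, the neighbors of $X$ are thus $p$ and $ap$. If $J$ misses one of them, we get (K). Otherwise, contract $J$ so that they become distinct branch vertices. We get (I) if these are adjacent, and (J) if not.
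\end{proof}

\begin{lemma}\label{lem:twins}
Let a minor of $f$ have three vertices $u,p,v$ and trivial edges $up,pv$. Assume that $u$ and $v$ both see $a$ and $a^{-1}$. If $a$ is two-sided, then $u$ and $v$ have loops $a$. If $a$ is one-sided, then there are edges $u\to av$ and $v\to au$.
\end{lemma}

\begin{proof}
Call the oriented edges with label $a$ \emph{arcs}. Both $u$ and $v$ have an incoming and an outgoing arc. Let $a$ be two-sided. If no arc at $u$ is a loop, two arcs at $u$ form a cycle $a^2$, possibly with $pv$. The same holds for $v$.

Let $a$ be one-sided. If an arc is a loop at $u$, then every arc meets $u$, as there are no two disjoint cycles $a$. So the arcs at $v$ are as claimed. Assume then that no arc is a loop at $u$ or $v$. If no arc joins them, we get (T$_1$). If arcs join them in one direction only, say from $u$ to $v$, then $p,u,v$ is a cycle $a^3$.
\end{proof}

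\subsection{At least four directions}

Assume that $|C|\ge4$. By Lemmas~\ref{lem:disk}, \ref{lem:cross}, and~\ref{lem:pieces}, $K$ has a tripod, ending at distinct directions $a_1,a_2,a_3$. By~\eqref{eq:min}, $G$ consists of $u$, $v$, and one vertex $p_i$ for each leg of positive length. Such a $p_i$ sees $a_i$ and is adjacent in $H$ to $u$ and $v$. For each leg of length zero, $u$ and $v$ both see $a_i$.

The vertices $u,v$ see no other direction. A fourth direction would give a cross. If $u$ saw $a_i$ and $p_i$ existed, contracting $vp_i$ would leave a tripod. In particular, some $p_i$ exists, as $|C|\ge4$.

\emph{Only $p_1$ exists.} If $a_3\ne a_2^{-1}$, all non-trivial edges at $u$ and $v$ end at $p_1$, giving (T$_1$). Otherwise, the edge by which $p_1$ sees $a_1$ is a loop, and we apply Lemma~\ref{lem:twins} with $a=a_2$. We get (P) if $a$ is two-sided. If $a$ is one-sided, contracting $u\to av$ gives (M).

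\emph{Only $p_1,p_2$ exist.} The non-trivial edges at $u$ and $v$ end at $p_1$ or $p_2$. If both ends occur, we have $u\to a_3p_1$ and $v\to a_3p_2$, up to symmetry. These give two disjoint cycles $a_3$ and a cycle $a_3^2$. So all these edges end at $p_1$, say. The edge by which $p_2$ sees $a_2$ is then a loop, giving (T$_2$), or ends at $p_1$, and contracting it gives (T$_1$).

\emph{All three exist.} Let $e_i$ be the edge by which $p_i$ sees $a_i$. If all are loops, we get (T$_3$). Otherwise, say that $e_1$ is $p_1\to a_1p_2$, and contract it. Now $u$ and $v$ are adjacent to $p_2$, $a_1p_2$, and $p_3$. If $e_3$ is a loop, we get (T$_2$). If not, it leads to $a_3p_2$ or $a_3a_1p_2$, and contracting it gives (T$_1$), unless it is the edge $p_1\to a_1p_3$. In that last case $a_2\ne a_1^{\pm1}$, and the same argument succeeds with $e_3,e_2$ in place of $e_1,e_3$.

\subsection{Two directions}

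Assume that $C=\{a,a^{-1}\}$. Add an edge between the two directions. The resulting graph $K^+$ is non-planar, and is $3$-connected by Lemma~\ref{lem:pieces}.

\begin{lemma}\label{lem:forms}
$H$ is spanned by one of the following:
\begin{itemize}\itemsep0pt
\item[(i)] a triangle whose vertices, or a claw whose leaves, see both directions;
\item[(ii)] a cycle $1234$ in which $1,3$ see $a$ and $2,4$ see $a^{-1}$;
\item[(iii)] a $K_{2,3}$ with parts $\{u,v\}$ and $\{p_1,p_2,p_3\}$, in which each $p_i$ sees a direction.
\end{itemize}
\end{lemma}

\begin{proof}
If $K^+$ has five vertices, we get the triangle. A $3$-connected non-planar graph with more vertices contains a subdivision $J$ of $K_{3,3}$~\cite{Hall}. Choose $J$ with the most directions among its branch vertices, and then with the fewest vertices. By~\eqref{eq:min}, every vertex of $G$ is a branch vertex.

We use the following exchange. Let a path outside $J$ join an inner vertex $t$ of a subdivided edge to a vertex $t'$ of $J$ off that subdivided edge. Then $t$ is a branch vertex of another subdivision of $K_{3,3}$. Indeed, if $t'$ lies inside a disjoint subdivided edge, the union is a subdivision of the Wagner graph, which is vertex-transitive. Otherwise, $t$ replaces an end of its own subdivided edge, and the other five branch vertices are kept.

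As $H$ is planar, some direction is on $J$. Suppose that neither is a branch vertex. If they lie on different subdivided edges, the edge between them allows an exchange. Otherwise, just one subdivided edge contains directions. By Lemma~\ref{lem:pieces}, a vertex other than its ends sees a direction, which again allows an exchange.

So one direction is a branch vertex. If the other is too, we get the claw or (ii). If not, by the exchange it lies on no subdivided edge avoiding the first, and we get (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patterns}]
It remains to exclude the three cases of Lemma~\ref{lem:forms}.

(i) Apply Lemma~\ref{lem:twins} to each pair of the three vertices, contracting the center of the claw into the third. If $a$ is two-sided, we get ($\Delta$) or (Y). If $a$ is one-sided, we get a cycle $a^3$.

(ii) If two adjacent vertices saw both directions, contracting the opposite edge would violate~\eqref{eq:min}. So, by symmetry, only $1$ and $3$ see $a$. If edges with label $a$ enter $2$ and $4$ from different vertices, we get two disjoint cycles $a$ and a cycle $a^2$. So they all come from $1$, say. The edge with label $a$ leaving $3$ is then a loop, giving (T$_2$), or ends at $1$, and contracting it gives (T$_1$).

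(iii) Let $e_i$ be a non-trivial edge at $p_i$. Suppose first that a non-trivial edge joins two of the $p_i$, say $p_1\to ap_2$. If $e_3$ is $p_1\to ap_3$ or $p_3\to ap_2$, we have (I). Otherwise, contract $p_1\to ap_2$. If $e_3$ is a loop, we get (T$_2$). If it ends at the contracted vertex, contracting it gives (T$_1$). If it ends at $u$ or $v$, we get two disjoint cycles $a$ and a cycle $a^2$.

So each $e_i$ is a loop or ends at $u$ or $v$. If no two end at the same vertex, contracting the trivial edges parallel to them gives (Y) or ($\Delta$). So say that $e_1,e_2$ end at $u$, and orient the $e_i$ away from the $p_i$. If $e_3$ also ends at $u$, we get (J) when the three labels agree, and a minor (T$_1$) when they do not. If $e_3$ avoids $u$, contracting $vp_3$ makes it a loop at $v$. We then get (T$_2$) when the labels of $e_1,e_2$ agree, and two disjoint cycles $a$ and a cycle $a^2$ when they do not.
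\end{proof}

\section{Patterns have few minimal splittings}\label{sec:splits}

Here we prove Proposition~\ref{prop:splits}. A \emph{split} partitions the halves at a vertex into two sets of size at least two. It replaces the vertex by two vertices joined by a trivial \emph{split edge}. A split of a pattern is \emph{allowed} if the result is minimal.

Let $f$ be minimal, without vertices of degree two, and let the contraction of a forest $F$ turn it into an irreducible pattern. Contracting all of $F$ but one edge gives a tangled map, which is therefore minimal. So each edge of $F$ defines an allowed split, and these splits determine $G$. Separating the halves of a loop from all other halves turns the loop into a lollipop. At a vertex of degree four with a loop, the other two splits turn the loop into a digon.

\subsection{Patterns (K), (E), (I), and (J)}

A split of $K_5$ contains $K_{3,3}$ with two edges to spare. So (K) has no allowed split. In (E) and (I), splits of the underlying $K_5$ are not allowed either. At least one spare edge is not the missing edge, and deleting it leaves a pattern as a minor.

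Any other split of (E) makes a lollipop, or separates one half of a loop and one further half from the rest. In the second case, deleting the split edge leaves a minor (T$_2$). So (E) gives row 6.

In the pattern (I) that comes from $K_{3,3}$, only $p$ can be split. One split restores $K_{3,3}$. The other two give two disjoint cycles $a$ and a cycle $a^2$.

In (J), and in the pattern (I) that comes from $K_5$, three vertices $i=1,2,3$ are joined to $p$ by edges $h_i$ and to $ap$ by edges $k_i$. They are joined to each other by a claw or a triangle. Up to symmetry, the splits at $p$ are the following.
\begin{center}
\begin{tabular}{ll}
\hline
One side & Result\\
\hline
$h_1k_1$ & a minor (T$_2$) after deleting the split edge\\
$h_1k_2$ or $h_1h_2k_1$ & two disjoint cycles $a$ and a cycle $a^2$\\
$h_1h_2$ or $h_1h_2k_3$ & a minor (I) after deleting $k_3$\\
$h_1h_2h_3$ & the graph $K_5$ for (I); a proper subgraph (K) for (J)\\
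\hline
\end{tabular}
\end{center}
So (K), (I), and (J) give row 5.

\subsection{Patterns (T$_1$), (T$_2$), and (T$_3$)}

Turn a loop of (T$_2$) or (T$_3$) into a digon, and contract the edge from this digon to $v$. The result is tangled by the ray argument. If the split were allowed, the result would be minimal, and would contract to a pattern of the same cycle rank by Theorem~\ref{thm:minors}.

For (T$_3$), the result has rank five, five vertices, and two loops. The patterns of rank five with at most five vertices are (T$_3$) and (J), which have five vertices and three or no loops. For (T$_2$), it has rank four and is a $4$-cycle with three edges doubled. This graph is not (T$_2$), and contracts to neither (T$_1$) nor ($\Delta$). So digons are not allowed, and (T$_3$) gives graphs of row 7.

In (T$_2$), two of the splits at $p$ give graphs of row 7. The third separates the edges from $u$ and those from $v$, and gives the graph of row 4 with $k=2$. It cannot be combined with a lollipop at $q$, as deleting its split edge would leave a minor (Y) or (P).

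In (T$_1$), let $u_i$ and $v_i$ be the edges from $u$ and $v$ to the $i$-th lift of $p$. View an allowed split as a $2$-coloring of their halves at $p$. For each deleted edge, the rest of the pattern has an untangling in which the colors do not alternate. The theta at $u$ has a unique untangling, since it contracts to a sparse bouquet. If $v_3$ is deleted, the bigon between $v_1v_2$ and $u_1u_2$ does not contain $u_3$. So $v_1$ runs next to $u_1$, on the side that faces $u_2$ at $u$. If $v_2$ is deleted instead, $v_1$ runs on the other side.

Suppose that $u_1,v_1$ have different colors. Then $u_2,u_3$ have the same color, since otherwise these four halves alternate in one of the two untanglings. Likewise, $v_2,v_3$ have the same color. Each color is used at least twice, so $u_2,v_2$ have different colors. Repeating the argument shows that the split separates the $u_i$ from the $v_i$.

Deleting the split edge then leaves two disjoint copies of a theta. They contain a small obstruction if their group is cyclic, and are tangled by Lemma~\ref{lem:faces} otherwise. So every allowed split has a side $\{u_i,v_i\}$. Using none or one of these gives a graph of row 7. Using two or three gives $K_{3,3}$ with an edge contracted, or $K_{3,3}$.

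\subsection{Patterns (Y), ($\Delta$), and (P)}

Pattern (Y) has no split and is in row 3. In ($\Delta$), a lollipop is not allowed, as deleting the opposite edge of the triangle leaves (Y). With three digons, four consecutive powers of $a$ are labels of cycles, giving a small obstruction. So ($\Delta$) gives row 4.

In (P), only the middle vertex can be split. The pattern and its lollipop split are in row 3, and its digon splits are in row 8. We show that these are not allowed if $S$ is orientable. Deleting the split edge leaves a dumbbell $D$ with two loops $a$, joined by an edge with label $c^{\pm1}$, say $c$.

By irreducibility, the dumbbell formed by loops $a,c$ and a trivial edge can be untangled. Its group is not cyclic and its loops are disjoint, so $S$ is hyperbolic. Moreover, $c$ preserves a region $U$ bounded by the $a$-line $L$ through $o$, and $cL\ne L$. In an untangling of $D$, we may take the two loops to be parallel copies of the loop $a$. They have lifts $L',L''$ along $L$, and the third edge joins $L'$ to $cL''$. If $L'$ is the copy nearer to $U$, then $cL'$ separates these two lines. Otherwise $L''$ does. So $D$ is tangled.

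\subsection{Patterns (M) and (B)}

These patterns contain a loop $s^2$, so they are irreducible only on non-orientable surfaces.

All splittings of (M) are in row 8, except those with two digons. If $c=s^{\pm2}$, these have cycles $s^k,s^{k+2},s^{k+4}$ with $k$ odd, one of which is a small obstruction. Otherwise, the digon at $z$ is not allowed: deleting the split edge leaves the bouquet $s^2,c^{\pm1}s$, which is tangled by Lemma~\ref{lem:bouquet}(d).

For (B), $S$ is not the Klein bottle, by Lemma~\ref{lem:bouquet}(c). A split \emph{cuts} a loop if it separates its two halves.

\begin{lemma}\label{lem:cuts}
No allowed split of \textup{(B)} cuts exactly two loops.
\end{lemma}

\begin{proof}
Let an allowed split, with split edge $e=xy$, cut at least two loops. Suppose that $s^2$ remains a loop at $x$. Up to inversion, the other edges are $y\to ax$ and $y\to bx$. Deleting $e$ leaves the bouquet $s^2,a^{-1}b$. We can add $s$ to its untangling, but then a lift of the second loop joins $ao$ to $bo$ across an $s$-line.

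So $s^2$ becomes an edge $e':x\to s^2y$, and $a$, say, is also cut. Contracting $e$ puts the lift $gy$ at $go$, whereas contracting $e'$ puts it at $gs^{-2}o$. Thus the second contraction gives loops $s^2,a',b'$, whose lifts come from those of $a,b$ by sliding every end at a lift of $y$ two steps back along its $s$-line. The loops $a',b'$ still lead to opposite sides of the $s$-line through $o$. By Lemma~\ref{lem:bouquet}(c), the bouquet $s,a',b'$ can be untangled, and by Lemma~\ref{lem:epstein} we may keep the same loop $s$.

Fix a region $U$. As $s$ is one-sided, the lifts of $o$ on a boundary line of $U$ receive, from inside $U$, alternately two ends of lifts of $a$ and two ends of lifts of $b$. Of the two ends of $a$ at such a point, exactly one slides. So any given end of a lift $\tilde b$ in $U$, whether it slides or not, exchanges its order with an end of some lift $\tilde a$.

These two arcs are disjoint both before and after sliding, and each has its ends on distinct lines. So their other ends exchange their order too. In each exchange, exactly one of the two ends slides. As exactly one end of $\tilde a$ slides, the same holds for $\tilde b$. So $b$ is cut.
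\end{proof}

A split that cuts all three loops gives four parallel edges, and any further split would cut exactly two. Otherwise, no edge of $F$ lies on two fundamental cycles, so $G$ has exactly three cycles and they are edge-disjoint. It then consists of three pendants at a vertex, or of a digon with two pendants. All these graphs are in rows 3 and 8. This proves Proposition~\ref{prop:splits}.

\section{All the listed graphs occur}\label{sec:examples}

We construct minimal maps to the sphere with at most four holes and the torus with two holes. For row 8, we use the projective plane with one, two, or three holes. These embed $\pi_1$-injectively in the corresponding surfaces of Theorem~\ref{thm:main}, so the maps remain minimal there. Recall that tangled contractions of minimal maps are minimal.

\emph{Row 1.} For the circle, go twice around an annulus. For the dumbbell, take the map $D$ of Section~\ref{sec:splits}, with $a,c$ two boundary loops of a pair of pants. Next, remove a disk from each face of the one-vertex triangulation of the torus, and orient its loops $a,b,c$ so that their classes in the closed torus sum to zero. Label the figure eight by $ab,ab^{-1}$, and the theta by $a,b,c$. Each cycle is homotopic to a simple curve. But two cycles have algebraic intersection number $\pm2$ in the figure eight and $\pm3$ in the theta, whereas an embedding allows only $0$ and $\pm1$.

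\emph{Row 2.} For two circles, take the loops $a,b$ above. For a circle and a figure eight or dumbbell, use the sphere with four holes. Embed the two loops around holes $1$ and $2$, and let the circle separate holes $1,3$ from holes $2,4$. The two loops must lie on opposite sides of the circle, so the map is tangled, and it is clearly minimal. For two graphs of rank two, embed each as a spine of the same pair of pants, with all cycles parallel to the boundary. The union is tangled by Lemma~\ref{lem:faces}. A proper subgraph of either component can be pushed into a collar of the boundary.

\emph{Rows 3 and 4.} Take (Y) in an annulus, and (P) in a pair of pants with $a,c$ two boundary loops. Deleting an edge leaves an embeddable dumbbell, possibly with a boundary-parallel circle.

For row 4, start from ($\Delta$) in an annulus, with a trivial triangle. Turn two loops into digons so that the cycles through all five vertices have labels $a^{-1},1,1,a$. Deleting the loop leaves two concentric circles joined by two radial paths. Deleting an edge that is not doubled leaves a chain of three circles. Deleting an edge of a digon leaves a path through the looped vertex that runs parallel to an edge of the other digon, and the loop can be drawn around everything. So this map is minimal, and contracting its split edges gives the other two graphs.

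\emph{Rows 5--7.} Map $K_5$ and $K_{3,3}$ to a disk. Every other graph comes from a graph $X$ with two or three terminals, by adding pendants at terminals, joining terminals, or identifying them. Here $X$ is a Kuratowski graph minus an edge, $K_{3,3}$, or $K_{2,3}$. Draw $X$, with crossings, in a disk of the sphere with the terminals on its boundary. Make the additions and identifications outside, without crossings, and put a hole in each outer face.

The map contracts to a pattern, so it is tangled. Deleting an edge of $X$ makes $X$ flat. Deleting any other edge frees a terminal, and $X$ is then flat with respect to the remaining ones. So the map is minimal.

\emph{Row 8.} Take a neighborhood of a bouquet with cyclic order $s,a,a^{-1},s^{-1},b,b^{-1}$, where only $s$ is one-sided. There, (B) is minimal, and remains so when the boundary-parallel loop $a$ becomes a lollipop.

In the M\"obius band with core $s$, take a digon $s$ with a lollipop $s^2$ at each vertex. Also take the theta with labels $s^{-1},1,s$, with a lollipop $s^2$ at the midpoint of the trivial edge. Both contract to (M). Deleting an edge leaves that theta, or a dumbbell with loops $s,s^2$ or $s^2,s^2$, possibly with a boundary-parallel circle. So both maps are minimal, and contracting lollipops into loops gives three more graphs.

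Finally, let $s,t$ be two lines of the projective plane, put a hole in each of their two faces, and label four parallel edges $s,t,s^{-1},t^{-1}$. The edges $s,s^{-1}$ can be drawn as the boundary of a thin M\"obius band around $s$, with the edge $t$ outside it. By symmetry, any three of the edges can be untangled. Contracting the edge $s^{-1}$ gives the bouquet $s^2,ts,t^{-1}s$, which is (B) by Lemma~\ref{lem:bouquet}(c). This completes the proof of Theorem~\ref{thm:main}.

\paragraph*{AI Statement}
This paper was written by an AI system. No part of the proof relies on a computer search.

\appendix

\section{Bouquets are untangled almost pair by pair}\label{app:bouquets}

\begin{proof}[Proof of Lemma~\ref{lem:bouquet}]
We begin with (b). Two one-sided loops with alternating halves have a neighborhood of Euler characteristic $-1$, with two boundary curves, each running once along each loop. On the Klein bottle, one of these bounds a disk, contradicting sparseness. One-sided loops that do not alternate are independent in homology modulo two, so there are at most two.

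Suppose next that no label is a square. By Lemma~\ref{lem:epstein}, each loop has at most one simple representative, up to isotopy fixing $o$. Straighten these representatives in a hyperbolic metric on $S-o$ with a cusp at $o$. Geodesics cross minimally. So they form an untangling as soon as each pair of loops can be untangled, and every untangling is isotopic to this one.

Now consider a square in an untangling. Any other loop in a M\"obius band that it bounds is a root, up to inversion, and if there is none we can add one. Conversely, a loop labeled by a root has odd intersection with the core of such a band, so it lies in the band. Cutting the band along this loop $s$ leaves a triangle, which gives the order $s^{-2},s^{-1},s,s^2$.

Thus an embedded one-sided loop $s$ can be surrounded by $s^2$ exactly when its halves are consecutive. There is then only one way to do so, unless $s$ is the only loop. In that case, the two ways are exchanged by dragging $o$ around $s$.

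If $B$ is a single square, Lemma~\ref{lem:epstein} gives (a). Otherwise, let $B'$ be obtained by replacing each square by its root, if that root is not already present, and deleting it if it is. On the Klein bottle, every loop that can be untangled together with the square is a root up to inversion, and we just delete the square. Then $B'$ has no square. The untanglings of $B$ come from those of $B'$ in which the roots have consecutive halves. This gives the uniqueness in (a), and the statement on cyclic groups follows from Lemma~\ref{lem:epstein}.

In (c), every pair of loops of $B'$ can be untangled, and hence so can $B'$. If $B$ is tangled, some root $s$ has halves of other loops on both sides. On the Klein bottle, all loops of $B'$ would be one-sided, contrary to (b). Off the Klein bottle, no loop alternates with $s$, as each can be drawn outside the M\"obius band. So two loops of $B'$ leave on opposite sides of $s$. Whenever this happens, each of the two has consecutive halves in the bouquet that they form with $s$. We can therefore turn them back into squares where needed, and obtain (B).

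In (d), the loop $c$ lies outside the band around $s$, so $cs$ has odd intersection with $s$. In an untangling of $s^2,cs$, the loop $cs$ would therefore be a core of that band. Off the Klein bottle, this gives $cs=s^{\pm1}$, contradicting sparseness. On the Klein bottle, $c$ is one-sided, so $cs$ is two-sided, again a contradiction.
\end{proof}

Trivial and parallel loops can be added to any untangling, so an irreducible bouquet is sparse. The first statement of Lemma~\ref{lem:easy} now follows from (c) and Lemma~\ref{lem:tangled}.

\section{Disconnected obstructions have two small components}\label{app:components}

Untangle a sparse bouquet $B$ with at least one loop. Let $\Sigma$ be a regular neighborhood of it, with the complementary disks filled in. Call the components of $S-\Sigma$ its \emph{faces}. The lifts of $\Sigma$ and of its faces are the vertices of a tree $\mathcal T$ on which $\Gamma$ acts, and the edges of $\mathcal T$ are the lifts of the curves of $\partial\Sigma$. A connected graph can be homotoped into a face exactly when its group fixes a face vertex of $\mathcal T$. By Lemma~\ref{lem:bouquet}(a), this is necessary for untangling its disjoint union with $B$.

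\begin{lemma}\label{lem:faces}
A map with two components that have the same non-cyclic group is tangled.
\end{lemma}

\begin{proof}
Otherwise, reduce one component to a sparse bouquet $B$. The common group fixes a lift of $\Sigma$ and a face vertex, hence an edge of $\mathcal T$. But edge stabilizers are cyclic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:easy}, disconnected case]
Let $f$ be minimal and $G$ disconnected. By Lemma~\ref{lem:gadget}, each component can be untangled near any untangling of its sparse bouquet. So contracting a spanning forest leaves $f$ tangled, hence minimal, and its components become sparse bouquets. Let $B$ be one of them.

Suppose that there are at least three components. Then each of the others can be homotoped into a face. Those sent to one face form a proper subgraph, so they can be untangled in $S$, and hence in that face. This untangles $f$. So there is just one other component $B'$, and its group fixes no face vertex.

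Suppose that $B'$ has at least three loops. Then any two of its labels fix a common face vertex. By the Helly property of subtrees, all labels fix a common vertex $v$, which must be a lift of $\Sigma$. Any two labels then fix a common edge at $v$. If $\chi(\Sigma)<0$, a non-trivial element fixes at most one edge at $v$. If $\Sigma$ is an annulus or a M\"obius band, $v$ has two edges, and an element fixing one fixes both. In either case, all labels fix a common edge, hence a face vertex, a contradiction. So $B'$ has at most two loops, and by symmetry so does $B$.

Finally, suppose that $G$ is a circle plus a theta, and let $B$ be the circle. The three cycles of the theta have labels $a,b,ab$, each fixing a face vertex. By Serre's lemma~\cite[I.6.5]{Serre}, if $a$, $b$, and $ab$ each fix a vertex of a tree, then $a$ and $b$ fix a common one. As $\Sigma$ is an annulus or a M\"obius band, they fix a common face vertex as above, a contradiction.
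\end{proof}

\section{Crosses occur only in pattern (M)}\label{app:cross}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Contract trivial edges until the inner vertices of the two paths of the cross have absorbed all of $V(G)$. By irreducibility, $G$ has two vertices $x,y$, joined by a trivial edge $e$, and every cross uses all the other edges. A cross is now a set of four halves with distinct directions, alternately at $x$ and at $y$. We name halves and their edges by their directions. We fix an untangling of the sparse bouquet, and use that $G-e$ can be untangled.

\medskip\noindent\emph{Case 1: some cross uses both halves of a loop.}
Say that it uses a loop $a$ at $x$, and halves $c,d$ at $y$. These leave on opposite sides of the $a$-line $L$ through $o$, so $c,d\notin\langle a\rangle$ by Lemma~\ref{lem:bouquet}(a). If $c$ is a loop, it has even intersection with $a$, as they are disjoint in $G$. Then its two halves are on the same side, and $c$ preserves the region $U$ adjacent to $L$ on that side.

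Suppose that $a$ is not a square. Untangle $G-e$ with the same loop $a$. If $c$ is not a loop, a path avoiding $L$ joins the lift of $y$ to $co$. If $c$ is a loop, the lifts $y$ and $cy$ lie in one region. They cannot lie beyond the distinct boundary lines $L$ and $cL$ of $U$. Either way, $y$ is on the same side of $L$ as $co$. Likewise, it is on the same side as $do$, a contradiction.

So $a$ bounds a M\"obius band. We may assume that $a=s^2$, that $c=s$, and that $d$ lies outside the band. If neither $c$ nor $d$ is a loop, $G-e$ is the bouquet $s^2,d^{-1}s$, which is tangled by Lemma~\ref{lem:bouquet}(d). If only $d$ is a loop, $f$ is (M).

Let $c$ be a loop. In an untangling of $G-e$, it lies in a M\"obius band bounded by $a$, and hence so does $d$. If $d$ were a loop, $\langle s,d\rangle$ would be cyclic, which it is not. So $d$ is not a loop, and $dad^{-1}=a^{\pm1}$. Then $S$ is the Klein bottle, $d$ is a root of $a^{\pm1}$, and $f$ is (M) with $d$ in the role of $s$.

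\medskip\noindent\emph{Case 2: Case 1 does not apply, and some cross uses both halves of an edge $x\to ay$.}
Its halves are $a,a^{-1},b,c$ in cyclic order, with $b$ at $x$ and $c$ at $y$. Suppose first that $\langle a,b\rangle$ is cyclic; the case of $\langle a,c\rangle$ is symmetric. Lemma~\ref{lem:bouquet}(a) leaves two possibilities.
\begin{itemize}\itemsep0pt
\item We have $b=a^{-2}$. Then $b$ is a loop, as there is no cycle $a^3$. It separates $a^{-1}$ from $c$, as in Case 1, unless $c=a^2$. So $c=a^2$ is also a loop, and $f$ is (M).
\item We have $a=s^2$, $b=s^{-1}$, and $c=s$. Then $b,c$ are loops, as there is no cycle $s^3$. They form a small obstruction.
\end{itemize}

Now let neither group be cyclic. Contract the edge $a$ instead of $e$. This slides every end at a lift of $y$ one step back along its $a$-line. The new bouquet can be untangled, and we may keep the same loop $a$. If $a$ is not a square, this is Lemma~\ref{lem:epstein}. If it is, add its root to both untanglings and make the roots agree. The square is then determined by the side of the root on which $b$ leaves, and sliding does not change that side.

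The lifts of $b$ and $c$ that start at $o$ lie in one region $U$. The points $o,a^{-1}o,bo,co$ appear in this order on its boundary. After sliding, the lifts start at $o$ and $a^{-1}o$, and they still do not cross. Their far ends move by at most one step, always backwards, so they cannot exchange their order. Therefore they meet. Either $b,c$ are both loops and $c=ba$, or neither is a loop and $b=ca$. In particular, $c\ne b^{-1}$.

The triangle $o,bo,co$ lies in $U$, so it is a face of the original lifted bouquet. For two loops, its corners show that $b^{-1}$ is next to $a$, and $c^{-1}$ is next to $a^{-1}$. In the other case, $c^{-1}$ is next to $a$, and $b^{-1}$ is next to $a^{-1}$. Either way, the four halves of $b$ and $c$ form a cross that avoids the edge $a$, a contradiction.

\medskip\noindent\emph{Case 3: no cross uses both halves of an edge.}
Take a cross with halves $a,b$ at $x$ and $c,d$ at $y$. If $a$ is not a loop, then $b=a^{-1}$, since otherwise the mate of $a$ could replace $c$ or $d$. If $b=a^{-1}$, neither is a loop, since its mate could replace the other. So either $a,b$ are loops with $b\ne a^{-1}$, or they form a digon with label $a^2$, and $a$ is one-sided. The same holds for $c,d$.

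Suppose that $a,b$ form a digon. Then $c,d$ are on opposite sides of $a$, so $c,d\notin\langle a\rangle$. In an untangling of $G-e$, the digon bounds a M\"obius band. Off the Klein bottle, the edges $c,d$ lie outside this band, and drawing $e$ across it untangles $f$. On the Klein bottle, either $c,d$ are two further one-sided loops, or $c=d^{-1}$ is one-sided and alternates with $a$. Both contradict Lemma~\ref{lem:bouquet}(b).

So all four edges are loops. If $\langle a,b\rangle$ were cyclic, we would have $a=s$, $b=s^{-2}$, and $c=s^{-1}$, up to symmetry, giving a small obstruction. So it is not cyclic, and neither is $\langle c,d\rangle$. On the torus and the Klein bottle, an embedded figure eight with non-cyclic group has only disks in its complement. Hence $S$ is hyperbolic.

If two of the four directions had a common positive power, they would be $s$ and $s^2$, at different vertices. The loop $s^2$ would then separate the two directions at the other vertex, as in Case 1. So the four rays $o,go,g^2o,\dots$, for $g\in\{a,b,c,d\}$, meet only at $o$ and converge to distinct points at infinity. These points alternate as the directions do. But in an untangling of $G-e$, the rays for $a,b$ and the rays for $c,d$ form two disjoint curves with these limit points, which is impossible.
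\end{proof}

\end{document}
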